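\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Hol}{\operatorname{Hol}}

\begin{document}
\title[Smoothability of pseudofree $\Z/3$-actions]
{Classification and smoothability of pseudofree $\Z/3$-actions on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
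We show that, up to topological conjugacy, a $K3$ surface has exactly five locally linear pseudofree actions of the cyclic group of order $3$. Each is smoothable for infinitely many smooth structures. Only the two holomorphic ones are smoothable for the standard smooth structure.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the topological $4$-manifold underlying a $K3$ surface, and let $G=\langle g\rangle$ have order $3$. A $G$-action on $X$ is \emph{pseudofree} if $X^G$ is finite. It is \emph{smoothable} for a given smooth structure if it is topologically conjugate to an action which is smooth in that structure. X.~Liu and N.~Nakamura \cite{LN} sorted the locally linear pseudofree actions into four types by their fixed points, and showed that one type does not occur smoothly on the standard $K3$. We classify these actions up to conjugacy and settle the smoothability of all of them.

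\begin{Theorem}\label{thm:main0}
A locally linear pseudofree $G$-action on $X$ is smoothable for the standard smooth structure if and only if it is topologically conjugate to a holomorphic action on a complex $K3$ surface. On the other hand, every locally linear pseudofree $G$-action on $X$ is smoothable for infinitely many pairwise non-diffeomorphic smooth structures.
\end{Theorem}

The detailed statement needs some notation. As in \cite{LN}, a fixed point has type $(+)$ if its rotation numbers are $(1,2)$, and type $(-)$ if they are $(1,1)$. The numbers of such points are $m_+$ and $m_-$, and $b_+^G$ is the positive index of the invariant part of $H^2(X;\R)$. Put
$$
H=H^2(X;\Z),\qquad N=1+g+g^2,\qquad L=\ker(N\colon H\to H),
$$
and $\zeta=e^{2\pi i/3}$. With $g$ acting as $\zeta$, the group $L$ is a Hermitian lattice over $\Z[\zeta]$ with norm $|\lambda|^2=-\frac12\lambda\cdot\lambda$. We write $I_r$ and $I_{6,1}$ for the diagonal unimodular Hermitian lattices of signatures $(r,0)$ and $(6,1)$. We write $U_6$ for the Coxeter--Todd lattice, which is definite and unimodular of rank $6$ and has no vector of norm $1$.

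Theorem~\ref{thm:main0} is contained in the following one.

\begin{Theorem}\label{thm:main}
Consider locally linear pseudofree $G$-actions on $X$.
\begin{enumerate}
\item There are exactly five topological conjugacy classes of such actions. They are listed in Table~\ref{tab}.
\item Each class is smoothable for infinitely many pairwise non-diffeomorphic smooth structures. The classes $A_0'$ and $B$ contain holomorphic actions.
\item The classes $A_0''$, $A_1$ and $A_2$ are not smoothable for the standard smooth structure.
\end{enumerate}
\end{Theorem}

\begin{table}[h]
\caption{The five conjugacy classes}\label{tab}
\begin{tabular}{l|c|c|c|c|c|c}
Class & Type in \cite{LN} & $m_+$ & $m_-$ & $b_+^G$ & $L$ & Smooth on the standard $K3$\\
\hline
$A_0'$ & $A_0$ & $6$ & $0$ & $3$ & $U_6$ & yes\\
$A_0''$ & $A_0$ & $6$ & $0$ & $3$ & $I_6$ & no\\
$A_1$ & $A_1$ & $3$ & $6$ & $3$ & $I_5$ & no\\
$A_2$ & $A_2$ & $0$ & $12$ & $3$ & $I_4$ & no\\
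\hline
$B$ & $B$ & $0$ & $3$ & $1$ & $I_{6,1}$ & yes
\end{tabular}
\end{table}

\begin{Remark}
The case $A_1$ of (3) is the main result of \cite{LN}. That paper asks whether $A_2$ and $B$ are smoothable for some smooth structure. Holomorphic actions of type $B$ are known from \cite{AS,Taki}. Whether $A_1$ is smoothable for some smooth structure is left open in \cite{LN2,Kiyono}. Assertion (2) answers the questions on $A_1$ and $A_2$. W.~Chen and S.~Kwasik \cite{CK} found the opposite phenomenon: actions which are smooth on the standard $K3$ but not smoothable on certain exotic ones.
\end{Remark}

\begin{Remark}
The topological classification of pseudofree actions was developed by D.~Wilczy\'nski and S.~Bauer \cite{W,BW}, and \cite{LN} deduces the uniqueness of $B$ from \cite{BW}. For the other types $L$ is definite, so the rigidity theorem of \cite{BW} does not apply. We prove (1) directly, by the method of I.~Hambleton and M.~Kreck \cite{HK}.
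\end{Remark}

\begin{Remark}
The obstruction in \cite{LN} is F.~Fang's mod $p$ vanishing theorem for Seiberg--Witten invariants \cite{Fang}. The test made there is passed by both $A_2$ and $A_0''$. We prove instead a mod $3$ vanishing theorem for the $PU(3)$-instanton invariants of P.~Kronheimer \cite{K}. Counting orbits modulo $p$ is the idea of \cite{Fang,Nak}; for equivariant instanton moduli spaces in rank two see \cite{HL}. The advantage of rank $3$ is that the first Chern class restricts the isotropy representations of an equivariant bundle.
\end{Remark}

\begin{Remark}
B.~Farb and E.~Looijenga \cite{FL} ask whether finite groups of diffeomorphisms of $K3$ preserve Ricci-flat metrics, and they solve the smooth Nielsen realization problem for involutions. D.~Baraglia \cite{Bar} shows that certain actions with fixed surfaces preserve no such metric. He also classifies the fixed point data of prime order actions that preserve an almost complex structure with $c_1=0$; we assume no such structure. By Theorem~\ref{thm:main0}, a smooth pseudofree $G$-action on the standard $K3$ is \emph{topologically} conjugate to an isometric action for a Ricci-flat metric. We do not treat smooth conjugacy, or actions with fixed surfaces.
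\end{Remark}

\section{The proof of the assertion (1)}\label{sec:1}

In this section we show that there are at most five classes. The rows of Table~\ref{tab} are distinguished by conjugacy invariants, and all of them will be realized in Section~\ref{sec:2}. Our starting point is the following.

\begin{Theorem}[\cite{EE,LN}]\label{thm:LN}
For a locally linear pseudofree $G$-action with $n$ fixed points on a closed simply-connected $4$-manifold, $H^2\cong\Z^{n-2}\oplus\Z[G]^r$ as a $\Z[G]$-module, for some $r$. If the manifold is $X$, then $(m_+,m_-,b_+^G)$ is one of the four triples in Table~\ref{tab}.
\end{Theorem}

\begin{Lemma}\label{lem:L}
We have $L=(1-g)H$, and $L$ is a unimodular Hermitian lattice of rank $r$. For actions on $X$, it is as in Table~\ref{tab}.
\end{Lemma}
\begin{proof}
The equality follows from the splitting of $H$. As $H$ is unimodular, the dual $L^*$ of $L$ for the intersection form is the orthogonal projection of $H$. Thus
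$$
L^*=\tfrac13(1-g^2)(1-g)H=(1-g)^{-1}L.
$$
Since $1-\zeta$ generates the different of $\Z[\zeta]$, the Hermitian form is unimodular. On $X$ we have $r=(24-n)/3$, and the signature of $L$ is determined by $b_+^G$. The definite unimodular lattices of rank at most $6$ are the $I_r$ and $U_6$ \cite{Feit}. An indefinite one is determined by its signature \cite[Theorem 7.1]{Al}.
\end{proof}

Let $u\in H^2(BG;\F_3)$ be the first Chern class of the character $g\mapsto\zeta$. The equivariant Euler class of $T_xX$ at a fixed point is $\epsilon_xu^2$, where $\epsilon_x=-1$ for type $(+)$ and $\epsilon_x=1$ for type $(-)$. If $z\in H^{2k}_G(X;\F_3)$ restricts to $z_xu^k$ at $x$, the localization formula gives
\begin{equation}\label{eq:loc}
\sum_x\epsilon_xz_x=0\quad(k=0,1),\qquad
\sum_x\epsilon_xz_x=\langle z,[X]\rangle\quad(k=2).
\end{equation}
Every $w\in H^G$ is the first Chern class of an equivariant line bundle, which is unique up to a character of $G$. Its \emph{weights} $w_x\in\F_3$ at the fixed points are therefore defined up to a common additive constant.

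\begin{Lemma}\label{lem:weights}
Taking weights is an isometry from $H^G/NH$, with the intersection form modulo $3$, onto
$$
\Big\{(w_x)\in\F_3^{X^G}\ \Big|\ \sum\epsilon_xw_x=0\Big\}\Big/\text{\rm constants},
$$
with the form $\sum\epsilon_xw_xw'_x$.
\end{Lemma}
\begin{proof}
For a line bundle $\ell$, the natural action on $\ell\otimes g^*\ell\otimes g^{2*}\ell$ has all weights zero. Together with \eqref{eq:loc}, this shows that the map is well defined and preserves the forms. The form on $H^G/NH$ is nondegenerate by Tate duality, so the map is injective. Both sides have dimension $n-2$.
\end{proof}

Now take two actions belonging to the same row of Table~\ref{tab}, and mark the second by primes. Identify their fixed sets by a bijection preserving types.

\begin{Lemma}\label{lem:isom}
There is an equivariant isometry $H\to H'$ which preserves the weights of invariant classes.
\end{Lemma}
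\begin{proof}
The lattices $\Lambda=H^G$ and $\Lambda'=H'^G$ are even and indefinite of rank at least $8$. They have the same signature and the same determinant $\pm3^r$. We have $\Lambda^*=\frac13NH$, and $\Lambda^*/\Lambda\cong L^*/L$ is killed by $3$. Hence $\Lambda\otimes\Z_3=\Lambda_0\perp\Lambda_1(3)$ with $\Lambda_0,\Lambda_1$ unimodular, where $\Lambda_0/3=\Lambda/NH$ and $\Lambda_1/3\cong\Lambda^*/\Lambda$.

A Hermitian isometry $L\to L'$ determines an isometry $\Lambda^*/\Lambda\to\Lambda'^*/\Lambda'$. Lemma~\ref{lem:weights} gives an isometry $\Lambda/NH\to\Lambda'/NH'$. By Hensel's lemma, both are induced by one isometry $\psi_3\colon\Lambda\otimes\Z_3\to\Lambda'\otimes\Z_3$. It suffices to find an isometry $\Lambda\to\Lambda'$ congruent to $\psi_3$ modulo $3$, for this will glue with $L\to L'$ to give the required map.

For $p\ne3$, the $p$-adic completions of $\Lambda$ and $\Lambda'$ are even and unimodular with equal rank and determinant. So they are isometric, and each splits off a hyperbolic plane. We may thus place $\Lambda$ and $\Lambda'$ in one rational quadratic space $V$, and choose $\psi_p\in O(V\otimes\Q_p)$ carrying the first completion to the second, with $\psi_p=1$ for almost all $p$. Since $V$ is isotropic, $O(V)$ has elements of any determinant and spinor norm. Choose $\gamma\in O(V)$ with $\det\gamma=\det\psi_3$, whose spinor norm has, for every $p$, the same valuation modulo $2$ as that of $\psi_p$. As $-1$ is not a square in $\Q_3$, we may choose its sign so that $\gamma^{-1}\psi_3$ lies in the spinor kernel. For $p\ne3$, reflections in the hyperbolic plane allow us to correct $\psi_p$ so that $\gamma^{-1}\psi_p$ also lies in the spinor kernel. Strong approximation \cite[104:4]{OM} now gives the isometry.
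\end{proof}

\begin{Proposition}
The two actions are topologically conjugate.
\end{Proposition}
\begin{proof}
Remove linear open balls about the fixed points to get $X_0$ and $X_0'$. Put $M=X_0/G$ and $M'=X_0'/G$, and identify $\partial M$ with $\partial M'$ by the linear identifications of the balls. The two manifolds have fundamental group $G$, equal Euler numbers and equal signatures. They and their boundary components have unique spin structures, because $G$ has odd order.

Choose a basis of $H$ permuted by $G$, and transport it to $H'$ by Lemma~\ref{lem:isom}. Let $G$ permute the factors of $Y=(\CP^\infty)^{22}$ accordingly, and put $P=EG\times_GY$. Choose line bundles representing the basis; for the $n-2$ invariant elements, take equivariant ones with the same weights for both actions. They define $3$-connected maps $M\to P$ and $M'\to P$ over $BG$. On a boundary component, the homotopy class of such a map lies in $H^2(S^3/G;\pi_2P)\cong\F_3^{n-2}$ and is given by the weights. So we may assume that the maps agree on the boundary. This gives a map to $P$ from the closed spin manifold $Q=M\cup-M'$.

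We claim that $Q$ is zero in $\Omega_4^{\rm TopSpin}(P)$. The ring $H^*(P;\F_2)$ is a subring of the polynomial ring $H^*(Y;\F_2)$. Hence $H_3(P;\F_2)=0$ and $Sq^2$ is injective on $H^2(P;\F_2)$. In the Atiyah--Hirzebruch spectral sequence, the differential $E^2_{4,1}\to E^2_{2,2}$ is dual to $Sq^2$, so it is onto. Thus a bordism class is detected by its signature and its image in $H_4(P;\Z)$. The signature of $Q$ is zero. The groups $H_*(Y)$ are permutation modules, so the Serre spectral sequence shows that $H_4(P;\Z)=H_4(Y)_G$, which is torsion-free. Finally, a product of two classes in $H^2(Y)$ evaluates on the triple cover $X_0\cup-X_0'$ as the difference of the corresponding intersection numbers in $H$ and $H'$. This difference is zero, and the claim follows.

So $M$ and $M'$ are normal $2$-smoothings in $P\times B{\rm TopSpin}$, bordant relative to the boundary. By Kreck's theorem \cite[Theorem B and \S\S5--6]{Kr}, the obstruction to replacing the bordism by an $s$-cobordism lies, for $2$-smoothings, in a group which is an extension of a subgroup of ${\rm Wh}(G)$ by $L_5^s(\Z[G])$. Both groups vanish, the latter by \cite{Bak}. The topological $s$-cobordism theorem \cite{FQ} gives a homeomorphism $M\to M'$ over $BG$ extending the identification of the boundaries. It lifts to an equivariant homeomorphism $X_0\to X_0'$, which extends over the balls.
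\end{proof}

\begin{Remark}
The two actions of type $A_0$ exhibited in \cite{LN} are not conjugate. The action on the Fermat quartic belongs to $A_0'$. The one built from a permutation action on $\Gamma_{16}$ has a vector of square $-2$ in $L$, so it belongs to $A_0''$.
\end{Remark}

\section{The proof of the assertion (2)}\label{sec:2}

We first find one smooth action in each class. The holomorphic examples are known.

\begin{Proposition}\label{prop:hol}
The classes $A_0'$ and $B$ contain holomorphic actions on elliptic $K3$ surfaces which preserve the fibration and rotate its base.
\end{Proposition}
\begin{proof}
On the surface $y^2=x^3+t^{12}+1$, the map $(t,x,y)\mapsto(\zeta t,\zeta^{-1}x,y)$ preserves $dt\wedge dx/y$. It has three fixed points on each of the fibers over $0$ and $\infty$. The lattice $L$ of a symplectic automorphism has no vector of square $-2$ \cite{Nik}, so the class is $A_0'$.

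For $B$ (compare \cite{AS,Taki}), act on $\CP^1\times\CP^2$ by
$$
([s:t],[x:y:z])\mapsto([s:\zeta t],[x:\zeta y:\zeta^2z]).
$$
The invariant forms of bidegree $(2,3)$ are $s^2f_0+stf_2+t^2f_1$, where $f_j$ is a cubic of weight $j$. The base locus consists of the three fixed points with $s=0$, and a general $f_1\in\langle x^2y,y^2z,z^2x\rangle$ has nonzero differential there. By Bertini's theorem, a general member is a smooth $K3$ surface with exactly three fixed points.
\end{proof}

The other three classes are obtained by gluing. By a \emph{block} we mean a compact spin $4$-manifold $W$ with $\chi=12$ and signature $-8$, with a smooth pseudofree $G$-action, and with an oriented identification
$$
\partial W=S^1_\theta\times\alpha\times\beta
$$
under which $g$ rotates the first circle by $2\pi/3$ and acts trivially on the circles $\alpha$ and $\beta$.

The spin structure on $\partial W$ is the translation-invariant one. Indeed, any other extends over some filling $T^2\times D^2$, which would contradict Rokhlin's theorem. Therefore two blocks can be glued by the orientation-reversing map which exchanges $\alpha$ and $\beta$. The result is a closed spin $G$-manifold with $\chi=24$ and signature $-16$.

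Let $R$ be the rational elliptic surface
$$
y^2=x^3+(t^3-\tfrac12)(t^3-2).
$$
It has a section and six cusp fibers, and the class of a fiber is characteristic. Consider its automorphisms $g_\pm(t,x,y)=(\zeta t,\zeta^{\mp1}x,y)$. On the fiber $t=0$, the map $g_\pm$ has three fixed points, of type $(\pm)$. In the coordinates $(t^{-1},x/t^2,y/t^3)$ one sees that $g_+$ fixes the fiber $t=\infty$ pointwise, and that $g_-$ has three fixed points of type $(-)$ on it.

\medskip\noindent\emph{The block $W_+$.} Let $g=g_+$, and remove an invariant tubular neighborhood of the fiber $t=\infty$. Here $S^1_\theta$ is the meridian and $\alpha\times\beta$ is a fiber. This block has $(m_+,m_-)=(3,0)$. It is simply-connected, thanks to the section. The circle $\alpha$ contracts in a neighborhood of any cusp fiber.

\medskip\noindent\emph{The block $W_-$.} Let $g=g_-$. On the annulus $\frac12<|t|^3<2$ we can write $(t^3-\frac12)(t^3-2)=t^3\phi(t^3)^6$, with $\phi$ holomorphic and nowhere zero. Substitute
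$$
t=s^2,\qquad x=s^2\phi^2x_0,\qquad y=s^3\phi^3y_0 .
$$
The part of $R$ over the annulus becomes the quotient of $C\times(\text{annulus})$ by $\iota(v,s)=(-v,-s)$, where $C$ is the curve $y_0^2=x_0^3+1$. The action becomes $(v,s)\mapsto(v,\zeta^2s)$.

Write $v=(p,q)\in(\R/\Z)^2$ and $s=\rho e^{2\pi i\theta}$. For small $\delta>0$, the torus
$$
q=3\theta,\qquad \rho=1+\delta\sin6\pi\theta
$$
is $G$-invariant. It is disjoint from its image under $\iota$, since a common point would satisfy both $6\theta\in\Z$ and $6\theta+\frac32\in\Z$. So it projects to an embedded invariant torus $T\subset R$. Its class is $\pm3[C]$ plus the class of $\{q=0,\ \rho=1\}$. The involution $\iota$ reverses the orientation of the latter torus, whose class in $H_2(R)$ is therefore $2$-torsion, hence zero. Thus $[T]$ is characteristic.

The $(q,\rho)$-plane gives an invariant normal framing of $T$. Removing a tubular neighborhood of $T$, we obtain a block with $(m_+,m_-)=(0,6)$. We take $\alpha$ to be the $p$-circle and $\beta$ the meridian. At $\theta=0$ the torus has $q=0$ and its $\iota$-image has $q=\frac12$. So $\alpha$ can be pushed in the direction of increasing $\rho$, missing $T$, into a regular fiber outside the annulus. It then contracts near any cusp fiber with $t^3=2$.

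\medskip\noindent\emph{The block $W_0$.} Let $G$ act freely on $T^2\times D^2$ by $(p,q,z)\mapsto(p+\frac13,q,\zeta z)$. Attach it to $W_+$ by the equivariant map
$$
\partial W_+=(\R/\Z)^3\ni(\theta,p,q)\mapsto(p+\theta,q,e^{2\pi i\theta}).
$$
The resulting $G$-manifold $R'$ is simply-connected, with $\chi=12$, signature $-8$ and three fixed points. The torus $T'=\{(2z)^3=e^{2\pi iq}\}$ is invariant and homologous to $3[T^2\times0]$. Its complement is spin, because that of $T^2\times0$ is. The vector field $z\,\partial_z$ gives an invariant normal framing, and $g$ acts on $T'$ by a translation of order $3$. Removing a tubular neighborhood of $T'$ gives a block with $(m_+,m_-)=(3,0)$, in which $\beta$ is the meridian.

\begin{Proposition}\label{prop:glue}
The manifolds $W_+\cup W_0$, $W_+\cup W_-$ and $W_-\cup W_-$ are homeomorphic to $X$. Their actions belong to $A_0''$, $A_1$ and $A_2$ respectively. In each of them, the complement of a regular fiber $F$ near a cusp fiber of the first block is simply-connected.
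\end{Proposition}
\begin{proof}
Write the manifold as $W\cup W'$. The group $\pi_1(W')$ is normally generated by the meridian $\beta$. This circle is glued to the circle $\alpha$ of $W$, which contracts in $W-F$. So $\pi_1(W')$ dies in the complement of $F$, and so does $\pi_1(\partial W)$. The group $\pi_1(W-F)$ is normally generated by the meridian of $F$ and a loop in $\partial W$. The section of $R$ expresses the former as a product of conjugates of loops in $\partial W$. Hence the complement of $F$, and with it $W\cup W'$, is simply-connected. Freedman's theorem \cite{FQ} identifies the manifold with $X$.

The fixed points are as required. It remains to find a vector of square $-2$ in the lattice $L$ of $W_+\cup W_0$. By Lemma~\ref{lem:L}, the corresponding lattice of $R'$ is unimodular of rank $3$. It is definite since $b_+(R')=1$, so it is $I_3$. Thus some $(1-g)c\in H_2(R')$ has square $-2$.

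Put $k=c\cdot T'$, a multiple of $3$. Represent $c$ by a chain $S$ in $W_0$ with $\partial S=k\beta$, together with $k$ meridian discs. Let $Z\subset\partial W_0$ be the annulus swept out by rotating $\beta$ to $g\beta$. Then $NZ$ is an invariant torus which bounds in $R'$. The cycle
$$
(1-g)S+kZ-\tfrac k3NZ
$$
lies in $W_0$ and is annihilated by $N$. It represents $(1-g)c$ in $R'$, so it has square $-2$.
\end{proof}

To vary the smooth structure, we perform knot surgery along a free orbit of tori, as in \cite{CK}. Recall the theorem of R.~Fintushel and R.~Stern \cite{FS}. Let $F$ be a regular fiber of a cusp neighborhood in a smooth manifold $Y$ with $b_+>1$, and suppose that $Y$ and $Y-F$ are simply-connected. Then knot surgery along $F$ with a knot $K$ preserves the homeomorphism type and multiplies the Seiberg--Witten polynomial $\SW_Y$ by $\Delta_K(e^{2[F]})$.

Let $Y$ be one of our five examples. It has regular fibers $F$, $gF$, $g^2F$ which lie in disjoint cusp neighborhoods, and each has simply-connected complement. (In Proposition~\ref{prop:hol}, forget the action and deform the fibration to produce cusps; see \cite[Chapter 8]{GS}.) Do knot surgery along $F$, and transport it by $G$ to $gF$ and $g^2F$. This gives a smooth $G$-manifold $Y_K$. A cusp neighborhood remains simply-connected after the surgery, so the theorem applies three times in succession. Hence $Y_K$ is homeomorphic to $X$, and
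$$
\SW_{Y_K}=\SW_Y\cdot\prod_{j=0}^2\Delta_K(e^{2g^j[F]}).
$$
Collapsing the knot exteriors to solid tori gives an equivariant map $Y_K\to Y$ which induces an isometry on $H^2$. So the action stays in the same class.

The Seiberg--Witten invariant of the spin structure on a homotopy $K3$ surface is odd \cite{MS}, so $\SW_Y\ne0$. Also $[F]\neq0$, since its meridian contracts in the complement. Take twist knots with $\Delta_K=k(t-2+t^{-1})+1$. Then $\SW_{Y_K}$ is a polynomial of degree $3$ in $k$, so its coefficients are unbounded as $k\to\infty$. Thus infinitely many of the $Y_K$ are pairwise non-diffeomorphic. This proves (2) and completes the proof of (1).

\section{The proof of the assertion (3)}\label{sec:3}

Give $X$ any smooth structure. We first recall what we need from \cite{K}; see also \cite[\S2.1]{DX}.

Let $w\in H$ be not divisible by $3$. Let $E$ be a Hermitian bundle of rank $3$ with $c_1(E)=w$, and put $\kappa=c_2(E)-\frac13w^2$. Let $\cB_\kappa$ be the space of connections on $E$ inducing a fixed connection on $\det E$, modulo gauge transformations of determinant one. Its irreducible part is $\cB^*_\kappa$. The moduli space $\cM_\kappa(\omega)\subset\cB_\kappa$ is defined by
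$$
F_0^+(A)+V_\omega(A)=0,\qquad V_\omega(A)=\sum_i\big(\omega_i\otimes\Hol_i(A)\big)_0 .
$$
The subscript $0$ denotes projection to $\mathfrak{su}(E)$. Each $\Hol_i(A)$ is the holonomy along a family of loops based at the points of a ball, and these countably many families contain a dense set of the loops at each point. The $\omega_i$ are complex self-dual forms supported in the balls, and $\omega=(\omega_i)$ ranges over a Banach space $\Omega$. The following facts are from \cite{K}.
\begin{itemize}
\item For generic $\omega$, or in a generic family, the irreducible solutions are regular. They form an oriented manifold of dimension $12\kappa-32$ (plus the number of parameters).
\item If $\omega^{(n)}\to\omega$, any sequence in $\cM_\kappa(\omega^{(n)})$ has a subsequence which converges, away from $l\ge0$ points counted with multiplicity, to an element of $\cM_{\kappa-l}(\omega)$. The convergence is in $L^p_1$ on compact sets, for any $p<\infty$.
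\end{itemize}

Take a generic metric and a small generic $\omega$. If $w^2\equiv1\bmod3$, then $\cM_{8/3}$ is a finite set; let $q_0(w)$ be its signed count. If $w^2\equiv0\bmod3$, then $\cM_3$ is a closed $4$-manifold. In this case put
$$
q_2(w,h)=\langle\mu(h)^2,[\cM_3]\rangle\qquad(h\in H),
$$
where $\mu(h)$ is the slant product of the class $c_2-\frac13c_1^2$ of the universal projective bundle with the Poincar\'e dual of $h$.

\begin{Theorem}[{\cite{K}, \cite[Theorem 1]{DX}}]\label{thm:K3}
For the standard smooth structure, $q_0(w)=\pm1$ and $q_2(w,h)=\pm h^2$ for all $w$ and $h$ as above.
\end{Theorem}

Assertion (3) follows at once from this and the next theorem.

\begin{Theorem}\label{thm:van}
Suppose that $G$ acts smoothly and pseudofreely on $X$, for some smooth structure.
\begin{enumerate}
\item[(a)] If the class is $A_1$ or $A_2$, then $q_0(w)\equiv0\bmod3$ for some $w$ with $w^2\equiv1\bmod 3$.
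\item[(b)] If the class is $A_0''$, then $q_2(w,h)\equiv0\bmod3$ for some $w$ as above and some $h$ with $h^2\not\equiv0\bmod3$.
\end{enumerate}
\end{Theorem}

From now on $b_+^G=3$ and $w\in H^G$. Choose the metric, the connection on $\det E$ and the collection of loops to be $G$-invariant. Then $G$ acts on $\cB_\kappa$ and on $\Omega$. It preserves the orientations of the moduli spaces, having odd order.

Suppose that $[A]\in\cB_\kappa^*$ is fixed. A unitary lift of $g$ preserving $A$ is unique up to a scalar, so it can be chosen to have order $3$. Thus $E$ becomes a $G$-bundle with $A$ invariant, and $\det E$ is an equivariant line bundle representing $w$. Put $\rho_x=2$ at points of type $(+)$ and $\rho_x=1$ at points of type $(-)$. Then $\rho_x\equiv\epsilon_x\bmod3$ and $\sum\rho_x=12$.

\begin{Lemma}\label{lem:index}
The formal dimension $d^G$ of the space of invariant solutions on a $G$-bundle $E$ satisfies
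$$
3d^G=12\kappa-24-\frac23\sum_x\rho_x\,|\tr(g|E_x)|^2 .
$$
If $\det E$ has nonzero weight at $x$, then $|\tr(g|E_x)|^2=3$. Otherwise $E_x$ is the regular representation, with trace $0$, or $g$ is a scalar on $E_x$, with $|\tr|^2=9$.
\end{Lemma}
\begin{proof}
By the Atiyah--Bott formula, a fixed point with rotation numbers $(a,b)$ contributes
$$
-\tfrac12\Big(1-\cot\frac{\pi a}3\cot\frac{\pi b}3\Big)\tr(g|\mathfrak{su}(E_x))
=-\frac{\rho_x}3\big(|\tr(g|E_x)|^2-1\big)
$$
to the index of $g$, and equally of $g^2$, on the deformation complex. The index of the identity is $12\kappa-32$. Averaging over $G$ gives the formula. For the last statements, the weights of $E_x$ have the form $(j,j,j')$ with $j\neq j'$, or $(0,1,2)$, or $(j,j,j)$.
\end{proof}

We fix an invariant metric for which no nonzero element of $H^G$ is anti-self-dual. A generic invariant metric has this property. Indeed, $b_+^G>0$, and the usual proof \cite[\S4.3]{DK} needs only variations of the metric supported in a small ball, which can be extended invariantly. Then every anti-self-dual class in $H$ lies in $L$.

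\begin{Lemma}\label{lem:red}
Let $\omega\in\Omega$ be small and $\kappa\le3$. If a solution has a line bundle summand with first Chern class $c$, then $3c-w\in L$. This remains true for all nearby metrics.
\end{Lemma}
\begin{proof}
The equation gives $\|F_0^+\|\le C\|\omega\|$, and then the Chern--Weil formula bounds $\|F_0\|$. So $\xi=3c-w$ lies in a fixed finite set, and $\|\xi^+\|\le C'\|\omega\|$. The elements of this set outside $L$ have self-dual parts bounded away from zero.
\end{proof}

\begin{Lemma}\label{lem:trans}
For generic $\omega\in\Omega^G$, each of the following is cut out transversely, and so is empty if its formal dimension is negative:
\begin{enumerate}
\item[(i)] the irreducible solutions not fixed by $G$;
\item[(ii)] the invariant irreducible solutions on each $G$-bundle, within the invariant connections;
\item[(iii)] the solutions $A_1\oplus A_2$, where $A_1$ has rank $1$, $c_1(A_1)\notin H^G$ and $A_2$ is irreducible, within the split connections.
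\end{enumerate}
The formal dimension in {\rm(iii)} is $8\kappa_2-15$, where $\kappa_2=c_2(A_2)-\frac14c_1(A_2)^2$.
\end{Lemma}
\begin{proof}
By the Sard--Smale theorem, it suffices to show that the forms $V_{\omega'}(A)$, for $\omega'\in\Omega^G$, are $L^2$-dense in the relevant space of self-dual forms.

In (i) and (iii), the irreducible summands of $A$, $g^*A$ and $g^{2*}A$ are pairwise non-isomorphic. Their holonomies at a point $y\notin X^G$ are thus inequivalent irreducible representations of the group of loops at $y$. By Burnside's theorem they span the direct sum of the endomorphism algebras. Finitely many of our loops suffice for this, and they continue to do so near $y$. Take forms $\omega_i$ supported near $y$ and add their $G$-translates. We obtain in this way any traceless skew-Hermitian self-dual form which preserves the summands of $A$ and is supported near $y$, with zero contribution near $gy$ and $g^2y$. Such forms span a dense subspace.

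In (ii), the same argument gives density for $\omega'\in\Omega$, and we average over $G$. The dimension in (iii) is the sum of $8\kappa_2-12$ and $-b_+=-3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:van}(a)]
Assign weights $w_x\in\F_3$ so that the sums of $\rho_x$ over the points of weight $0,1,2$ are $2,5,5$. For $A_2$, use two, five and five points. For $A_1$, give the three points of type $(+)$ the weights $0,1,2$, and the six others the weights $1,1,1,2,2,2$. Then $\sum\epsilon_xw_x=0$ and $\sum\epsilon_xw_x^2=1$. By Lemma~\ref{lem:weights}, these are the weights of a class $w\in H^G-NH$ with $w^2\equiv1\bmod3$.

Take a small generic $\omega\in\Omega^G$, and let $\kappa\le8/3$. Since $N(3c-w)=3(Nc-w)\ne0$ for all $c$, there are no reducible solutions, by Lemma~\ref{lem:red}. Whatever constant is added to the weights, the points of nonzero weight have $\sum\rho_x\ge7$. So Lemma~\ref{lem:index} gives $3d^G\le8-14<0$ for every equivariant structure on $E$. By Lemma~\ref{lem:trans}, there are no fixed solutions and all other solutions are regular. The moduli spaces with $\kappa<8/3$ are therefore empty. Thus $\cM_{8/3}(\omega)$ is a finite oriented set on which $G$ acts freely, and its count is $q_0(w)$.
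\end{proof}

In case (b) there may be invariant solutions in a lower stratum. We show that they contribute nothing modulo $3$.

\begin{proof}[Proof of Theorem~\ref{thm:van}(b)]
\emph{Step 1: the classes $w$ and $h$.}
Let $\lambda=(1,1,1,1,1,0)\in I_6=L$. Every element of $\lambda+(1-g)L$ has norm at least $5$. Write $\lambda=(1-g)c_0$ and put $w=Nc_0$. Then $w\equiv(1-g)\lambda\not\equiv0\bmod3$.

If $3c-w\in L$, then $Nc=w$, so $\lambda'=(1-g)c$ lies in $\lambda+(1-g)L$. Moreover $3c-w=(1-g^2)\lambda'$. Hence
\begin{equation}\label{eq:30}
3c-w\in L\quad\Longrightarrow\quad(3c-w)^2=-6|\lambda'|^2\le-30,\quad c\notin H^G.
\end{equation}
Since $w^2=3c_0\cdot w$, we also have $-30=(3c_0-w)^2=9c_0^2-w^2$. Thus $w^2/3\equiv1\bmod3$. By Lemma~\ref{lem:weights}, we can choose $h\in H^G$ with weights $(1,-1,0,0,0,0)$. Then $h^2\not\equiv0$ and $w\cdot h=3c_0\cdot h\equiv0\bmod3$.

\medskip\noindent\emph{Step 2: the moduli spaces.}
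Let $\omega\in\Omega^G$ be small and generic, and let $\kappa\le3$. We apply Lemma~\ref{lem:red} and \eqref{eq:30} to reducible solutions. A sum of three line bundles would have $\kappa=-\frac1{18}\sum_i(3c_i-w)^2\ge5$, where the $c_i$ are their Chern classes. This is impossible. A solution of kind (iii) has $\kappa=\kappa_2-\frac1{12}(3c-w)^2$. So $\kappa_2\le\frac12$, and the formal dimension is at most $-11$. Hence there are no reducible solutions.

Next consider fixed solutions. The weights of $\det E$ are all equal, since $w\in NH$. If they are nonzero, Lemma~\ref{lem:index} gives $3d^G=12\kappa-48<0$. If they are zero, let $k$ be the number of fixed points at which $g$ is a scalar. Then $d^G=4(\kappa-k-2)$. Applying \eqref{eq:loc} to $c_2(E)$ gives $c_2(E)\equiv-2(6-k)\equiv-k$. So $\kappa+k\equiv-w^2/3\equiv2\bmod3$. The only possibility with $d^G\ge0$ is $(\kappa,k)=(2,0)$, and then $d^G=0$.

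By Lemma~\ref{lem:trans} and compactness, we conclude the following.
\begin{itemize}
\item $\cM_\kappa(\omega)$ is empty for $\kappa<2$.
\item $\cM_2(\omega)$ is a finite set of irreducible invariant connections, on $G$-bundles which carry the regular representation at every fixed point.
\item $\cM_3(\omega)$ is a regular, possibly noncompact, $4$-manifold with a free $G$-action.
\end{itemize}

Let $G$ act freely and linearly on $S^7$. Take a generic equivariant map $\eta\colon S^7\to\Omega$ close to the constant map $\omega$. Since the action on $S^7$ is free, ordinary transversality holds for this family. Its irreducible strata with $\kappa\le2$ have dimension at most $-8+7$, and its reducible strata have dimension at most $-11+7$. So they are empty, and
$$
\cN=\{(z,[A])\mid z\in S^7,\ [A]\in\cM_3(\eta(z))\}
$$
is a closed oriented $11$-manifold with a free $G$-action.

A regular fiber of $\cN\to S^7$ computes $q_2(w,h)$. Indeed, a short generic path joins our metric and $\eta(z)$ to a generic metric and an arbitrarily small perturbation. By the same dimension counts, it meets no reducibles and no lower strata.

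\medskip\noindent\emph{Step 3: connections with a bubble.}
Let $\Sigma_1,\Sigma_2$ be the zero sets of two generic invariant sections of the equivariant line bundle with the weights of $h$ chosen above. They are invariant surfaces dual to $h$, each contains a fixed point, and they meet in a finite set. Take a $G$-invariant family of disjoint closed balls $D$ centered at the points of $\Sigma_1\cap\Sigma_2$. Choose them so small that the connections $A\in\cM_2(\omega)$ remain irreducible and pairwise inequivalent on $X_D=X-\operatorname{int}D$, and have very small energy on $D$.

We use the $L^p_1$ topology, with $p>4$. Let $\cV_D\subset\cB_3^*$ be the open set of connections whose restriction to $X_D$ is equivalent to a point of a small Coulomb slice about $A|_{X_D}$, for some $A\in\cM_2(\omega)$. Choose the slices invariantly, so that $g\cV_D=\cV_{gD}$. The sets $\cV_D$ are pairwise disjoint, since a connection lying in two of them would have Chern--Weil integral close to $2$ rather than $3$. Put $\cV=\bigsqcup_D\cV_D$. We claim that
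\begin{equation}\label{eq:u2}
u^2=0\quad\text{in }H^4_G(\cV;\F_3).
\end{equation}

On a free orbit of sets $\cV_D$ we even have $u=0$. So let $D$ be centered at a fixed point $x$. Let $\cV'$ be the part of $\cV_D$ belonging to one connection $A$, on the $G$-bundle $E_A$. The bundle isomorphism which puts a connection into the slice is unique up to the center. So, over $\cV'\times X_D$, the universal $PU(3)$-bundle is equivariantly identified with the pull-back of $\mathbb P(E_A)$. In particular, over $\cV'\times\partial D$ it is identified with the constant bundle $\mathbb P(\C[G])$.

Restrict the universal bundle to $\cV'\times D$, collapse $\partial D$, and pass to Borel constructions. We obtain a $PU(3)$-bundle on the $S^4$-bundle over $EG\times_G\cV'$ which compactifies $T_xX$. Along the section at infinity it comes from the $SU(3)$-bundle associated with $\C[G]$. The relative cohomology vanishes below degree $4$, so this lift extends to an $SU(3)$-bundle $\mathbb E$. Its second Chern number on a fiber is $3-2=1$. If $U$ is the Thom class of $T_xX$, then modulo $3$
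$$
c_2(\mathbb E)=-u^2+U,\qquad U^2=-u^2U,\qquad P^1U=2u^2U .
$$
Here $P^1$ is the Steenrod power, and we have used that $x$ has rotation numbers $(1,2)$. It follows that
$$
c_2(\mathbb E)^2=u^4,\qquad P^1c_2(\mathbb E)=u^4+2u^2U .
$$
But $P^1c_2=c_2^2$ for every $SU(3)$-bundle. Hence $u^2U=0$, and the Thom isomorphism gives \eqref{eq:u2}.

\medskip\noindent\emph{Step 4: representing $\mu(h)^2$.}
Enlarge each $\Sigma_i$ by finitely many generic arcs and loops and their translates, and take a thin invariant closed neighborhood $\nu_i$. We can arrange that $\nu_i$ is connected, that every $A\in\cM_2(\omega)$ is irreducible on $\nu_i$, and that $\nu_1\cap\nu_2$ lies in the interiors of the balls $D$.

Since $3$ divides $w\cdot h$ and $\Sigma_i$ has a fixed point, there is an equivariant line bundle $K_i$ on $\Sigma_i$ such that the $\bar\partial$-operator on $E\otimes K_i$ has index zero. Scalars act trivially on its determinant line. So this line descends to a $G$-line bundle $\cL_i$ on $\cB_3^*$, and $c_1(\cL_i)=\pm\mu(h)$ by the families index theorem, as in \cite[\S5.2]{DK}. The bundle $\cL_i$ depends only on the restriction of a connection to $\nu_i$.

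For $A\in\cM_2(\omega)$, the equivariant index of this operator is zero in $R(G)$, because $\tr(g|(E_A)_x)=0$ at every fixed point. So $G$ acts trivially on the fiber of $\cL_i$ at $[A|_{\nu_i}]$. Using a slice and a cut-off function, we obtain a continuous invariant section $\sigma_i$ of $\cL_i$ which has norm $1$ on all connections close to some $A\in\cM_2(\omega)$ on $\nu_i$. Put $\sigma=(\sigma_1,\sigma_2)$. It has the following property.

\smallskip
$(*)$ \emph{If $\omega^{(n)}\to\omega$, and $[A_n]\in\cM_3(\omega^{(n)})$ satisfy $|\sigma(A_n)|<1$ and $[A_n]\notin\cV$, then a subsequence converges in $\cB_3^*$.}

\smallskip\noindent
Otherwise, by Step 2, a subsequence converges to some $A\in\cM_2(\omega)$ away from one point $y$. If $y\notin\nu_i$, then eventually $|\sigma_i(A_n)|=1$. If $y\in\nu_1\cap\nu_2$, then eventually $[A_n]\in\cV$. Both are excluded.

By $(*)$, the subset of $\cM_3(\omega)-\cV$ where $|\sigma|\le\frac12$ is compact. As $G$ acts freely on it, there is an invariant section $\sigma'$ over $\cB_3^*$, with $|\sigma'-\sigma|<\frac12$, whose restriction to $\cM_3(\omega)$ is smooth and transverse to zero near this subset. So $\sigma'$ has only finitely many zeros in $\cM_3(\omega)-\cV$, and they form free orbits. Let $\cV_0\subset\cB_3^*$ be a small invariant open neighborhood of these orbits, on which $u=0$. By $(*)$ again, all zeros of $\sigma'$ on $\cM_3(\omega')$ lie in $\cV\cup\cV_0$ when $\omega'$ is close to $\omega$.

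\medskip\noindent\emph{Step 5: conclusion.}
Take $\eta$ that close to $\omega$. Then $\cN$ is covered by three invariant open sets: the preimages of $\cV$, of $\cV_0$ and of $\{\sigma'\ne0\}$. On these, respectively, the classes $u^2$, $u$ and $e=c_1(\cL_1)c_1(\cL_2)$ vanish in equivariant cohomology modulo $3$. Hence $u^3e=0$ in $H^{10}(\cN/G;\F_3)$.

Let $v$ generate $H^1(BG;\F_3)$. The class $vu^3$ generates $H^7(S^7/G;\F_3)$, so its pull-back is dual, up to sign, to a regular fiber of $\cN/G\to S^7/G$. Therefore
$$
q_2(w,h)\equiv\pm\langle vu^3e,[\cN/G]\rangle=0\pmod3 .\qedhere
$$
\end{proof}

\begin{Remark}
The lattice enters (b) through Step 1. In $U_6$, every coset of $(1-g)U_6$ of norm $2$ modulo $3$ contains a vector of norm $2$. Such a vector produces an invariant reducible connection $\ell\oplus g^*\ell\oplus g^{2*}\ell$ with $\kappa=2$. Step 3 does not apply to it, in agreement with the existence of holomorphic actions in $A_0'$.
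\end{Remark}

\begin{thebibliography}{99}
\bibitem{Al} D.~Allcock, \emph{New complex- and quaternion-hyperbolic reflection groups}, Duke Math. J. 103 (2000), 303--333.
\bibitem{AS} M.~Artebani and A.~Sarti, \emph{Non-symplectic automorphisms of order $3$ on $K3$ surfaces}, Math. Ann. 342 (2008), 903--921.
\bibitem{Bak} A.~Bak, \emph{Odd dimension surgery groups of odd torsion groups vanish}, Topology 14 (1975), 367--374.
\bibitem{Bar} D.~Baraglia, \emph{Cyclic group actions on $K3$ surfaces and almost complex structures}, arXiv:2611.22154.
\bibitem{BW} S.~Bauer and D.~M.~Wilczy\'nski, \emph{On the topological classification of pseudofree group actions on $4$-manifolds I}, $K$-Theory 10 (1996), 491--516.
\bibitem{CK} W.~Chen and S.~Kwasik, \emph{Symmetries and exotic smooth structures on a $K3$ surface}, J. Topol. 1 (2008), 923--962.
\bibitem{DX} A.~Daemi and Y.~Xie, \emph{Sutured manifolds and polynomial invariants from higher rank bundles}, Geom. Topol. 24 (2020), 49--178.
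\bibitem{DK} S.~K.~Donaldson and P.~B.~Kronheimer, \emph{The geometry of four-manifolds}, Oxford Univ. Press, 1990.
\bibitem{EE} A.~L.~Edmonds and J.~H.~Ewing, \emph{Realizing forms and fixed point data in dimension four}, Amer. J. Math. 114 (1992), 1103--1126.
\bibitem{Fang} F.~Fang, \emph{Smooth group actions on $4$-manifolds and Seiberg--Witten invariants}, Internat. J. Math. 9 (1998), 957--973.
\bibitem{FL} B.~Farb and E.~Looijenga, \emph{The Nielsen realization problem for $K3$ surfaces}, arXiv:2104.08187.
\bibitem{Feit} W.~Feit, \emph{Some lattices over $\Q(\sqrt{-3})$}, J. Algebra 52 (1978), 248--263.
\bibitem{FS} R.~Fintushel and R.~J.~Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. 134 (1998), 363--400.
\bibitem{FQ} M.~H.~Freedman and F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton Univ. Press, 1990.
\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.
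\bibitem{HK} I.~Hambleton and M.~Kreck, \emph{On the classification of topological $4$-manifolds with finite fundamental group}, Math. Ann. 280 (1988), 85--104.
\bibitem{HL} I.~Hambleton and R.~Lee, \emph{Perturbation of equivariant moduli spaces}, Math. Ann. 293 (1992), 17--37.
\bibitem{Kiyono} K.~Kiyono, \emph{Nonsmoothable group actions on spin $4$-manifolds}, arXiv:0809.0119.
\bibitem{Kr} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999), 707--754.
\bibitem{K} P.~B.~Kronheimer, \emph{Four-manifold invariants from higher-rank bundles}, J. Differential Geom. 70 (2005), 59--112.
\bibitem{LN} X.~Liu and N.~Nakamura, \emph{Pseudofree $\Z/3$-actions on $K3$ surfaces}, Proc. Amer. Math. Soc. 135 (2007), 903--910.
\bibitem{LN2} X.~Liu and N.~Nakamura, \emph{Nonsmoothable group actions on elliptic surfaces}, arXiv:0712.2505.
\bibitem{MS} J.~W.~Morgan and Z.~Szab\'o, \emph{Homotopy $K3$ surfaces and mod $2$ Seiberg--Witten invariants}, Math. Res. Lett. 4 (1997), 17--21.
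\bibitem{Nak} N.~Nakamura, \emph{Mod $p$ vanishing theorem of Seiberg--Witten invariants for $4$-manifolds with $\Z_p$-actions}, arXiv:math/0602654.
\bibitem{Nik} V.~V.~Nikulin, \emph{Finite automorphism groups of K\"ahler $K3$ surfaces}, Trans. Moscow Math. Soc. 38 (1980), 71--135.
\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{Taki} S.~Taki, \emph{Classification of non-symplectic automorphisms of order $3$ on $K3$ surfaces}, Math. Nachr. 284 (2011), 124--135.
\bibitem{W} D.~M.~Wilczy\'nski, \emph{Periodic maps on simply connected four-manifolds}, Topology 30 (1991), 55--65.
\end{thebibliography}
\end{document}
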